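\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\gen}{{\mathbf g}}
\newcommand{\mx}{\mu_{\max}}

\begin{document}
\title[The extremal K\"ahler cone of a projective bundle]
{The extremal K\"ahler cone of a projective bundle over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a projective bundle of any rank over a compact complex curve, the K\"ahler classes containing an extremal metric form a convex cone. In genus $0$ and $1$ this cone is either empty or the whole K\"ahler cone, which was known up to rank $4$. In higher genus we locate its boundary between two level sets of an explicit function, with optimal constants, and we determine the plane bundles on which every class is extremal. As a consequence, the relative Yau--Tian--Donaldson conjecture holds in its original form for all polarizations outside at most one ray.
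\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact K\"ahler manifold. A K\"ahler metric on $M$ is \emph{extremal}, in the sense of Calabi~\cite{Cal}, if the gradient of its scalar curvature is a real holomorphic vector field. Metrics of constant scalar curvature (CSC) are the simplest examples. We call a K\"ahler class \emph{extremal} if it contains an extremal metric. Such classes form an open subcone of the K\"ahler cone~\cite{LS}. Whether a given polarization is extremal is now known to be governed by a uniform version of K-stability (see \cite{Tr} and the references there), whereas K-polystability alone is not sufficient~\cite{Liu}. These conditions are hard to check, however, and they say little about the shape of the extremal cone.

The classical testing ground is the bundle $M=P(E)$ of lines in a holomorphic vector bundle $E$ of rank $m\ge 2$ over a compact complex curve $\Sigma$ of genus $\gen$. Write $\mu(E)=\deg E/\mathrm{rk}\,E$ for the slope, and recall that $E$ is \emph{polystable} if it is a direct sum of stable bundles of equal slopes. Apostolov and T\o nnesen-Friedman~\cite{AT} completed the proof that a ruled surface has a CSC K\"ahler metric exactly when $E$ is polystable. Their theorem has since been extended as follows.

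\begin{thm}[\cite{NS,RT,ACGT11,AK}]\label{known}
The manifold $P(E)$ has a CSC K\"ahler metric if and only if $E$ is polystable, and it then has one in every K\"ahler class. It has an extremal K\"ahler metric if and only if it has a relatively K-polystable polarization, if and only if $E$ is a direct sum of stable bundles.
\end{thm}

This leaves open \emph{which} classes are extremal when
\begin{equation}\label{split}
E=E_0\oplus\dots\oplus E_\ell,\qquad E_i\text{ stable of rank $r_i$ and slope $\mu_i$,}
\end{equation}
and the $\mu_i$ are not all equal. Put $\mx=\max_i\mu_i$. Up to scale, the K\"ahler classes of $M$ are
\[
\Omega_c=2\pi\big(c_1(\cO(1))+c\,[\text{fibre}]\big),\qquad c>\mx .
\]
The class $\Omega_c$ is extremal for large $c$ \cite{ACGT11}, but need not be for small $c$ \cite{TF}. Jubert and Yin~\cite{JY} recently showed that it is extremal exactly when a linear functional is uniformly positive on the convex functions on an $\ell$-simplex (Theorem~\ref{JY} below). The non-uniform statement, a case of a conjecture of Sz\'ekelyhidi~\cite{Sz}, has remained open for $\ell\ge 2$.

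\begin{conj}[{\cite[Conjecture 2]{AK}}]\label{ytd}
A polarization of $P(E)$ is extremal if and only if it is relatively K-polystable.
\end{conj}

To state our results, set
\[
a_i=c-\mu_i,\qquad \alpha=\sum_i r_ia_i,\qquad t_i=\alpha+2a_i,\qquad \theta=\sum_i \frac{r_ia_i}{t_i}.
\]
Let $a_+,t_+$ and $a_-,t_-$ be the largest and smallest of the $a_i,t_i$, and define
\begin{equation}\label{rho}
\rho(c)=\frac{4(\alpha+\gen-1)\,(\sqrt{a_+}-\sqrt{a_-})^2}{(1+\theta)\,t_+t_-}.
\end{equation}

\begin{thm}\label{main}
Let $E$ be a direct sum of stable bundles, of any rank, which is not polystable. There is a number $c_0\ge\mx$ such that $\Omega_c$ is extremal if and only if $c>c_0$. Moreover:
\begin{enumerate}
\item[(i)] If $\gen\le1$, then $c_0=\mx$, that is, every K\"ahler class is extremal.
\item[(ii)] For any $\gen$ and any $c>\mx$,
\[
\rho(c)<1\ \Longrightarrow\ \Omega_c\text{ is extremal}\ \Longrightarrow\ \rho(c)<4 .
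\]
Both constants are optimal: the first implication is an equivalence when the $\mu_i$ take only two values, and there are extremal classes with $\rho(c)$ arbitrarily close to $4$.
\end{enumerate}
\end{thm}

Theorems~\ref{known} and~\ref{main} together solve the existence problem in genus $0$ and $1$. In particular, every K\"ahler class on every projective bundle over ${\mathbb C}P^1$ is extremal. In higher genus this can still happen, provided the slopes are far enough apart.

\begin{thm}\label{dream}
Let $E$ be as in Theorem~\ref{main} and put $d_i=\mx-\mu_i$. If every K\"ahler class on $P(E)$ is extremal, then
\begin{equation}\label{dreamineq}
2(\gen-1)\le\Big(\sum_i r_i\sqrt{d_i}\Big)^2-\sum_i r_id_i .
\end{equation}
The converse holds if $m\le3$, or if the $\mu_i$ take only two values. Thus, for line bundles of degrees $n_0\ge n_1\ge n_2$, not all equal, every K\"ahler class on $P(L_0\oplus L_1\oplus L_2)$ is extremal if and only if
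\[
\gen-1\le\sqrt{(n_0-n_1)(n_0-n_2)} .
\]
\end{thm}

Some cases of these theorems were known. For two summands the equation reduces to an ODE, and the results are essentially contained in \cite{Cal,TF,ACGT08,ACGT08b}. For three line bundles, Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman~\cite{ACGT11} found examples of non-extremal classes in higher genus, and constructed extremal \emph{almost} K\"ahler metrics in all classes when $\gen\le1$. From these, Legendre~\cite{Leg} (for $\gen=0$) and Jubert~\cite{Ju1} deduced part (i) of Theorem~\ref{main} for such bundles. Jubert~\cite{Ju2} has recently proved part (i) in rank $4$ by a computer-assisted calculation. As far as we know, part (i) was open in every rank $m\ge5$, and for three or more distinct slopes in higher genus it was not known that the extremal cone is connected.

All the analysis we need is contained in the criterion of \cite{JY,Ju2}. To verify it, we write the functional as the integral of a tensor against the Hessian. This idea goes back to Donaldson~\cite{Do} and underlies \cite{ACGT11,Leg,Ju1,Ju2}. The new point is a closed formula for such a tensor in all ranks (Lemma~\ref{formula}): it differs from the Fubini--Study tensor by a single symmetric product of two vector fields. The formula is simple enough to be estimated by hand and differentiated in $c$.

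\begin{cor}\label{corytd}
Conjecture~\ref{ytd} holds for every projective bundle over a curve and every polarization, with the possible exception of the polarizations proportional to $\Omega_{c_0}$ in the setting of Theorem~\ref{main}. For rational $c$ with $\mx<c<c_0$, there is a test configuration with negative relative Donaldson--Futaki invariant.
\end{cor}

\section{Proof of Theorem~\ref{main}}

We first state the existence criterion. Let $\Delta=\{x\in\R^{\ell+1}: x_i\ge0,\ \sum x_i=1\}$, with the measure $d\nu=\prod_i x_i^{r_i-1}\,dx_1\cdots dx_\ell$. On the facet $x_i=0$, let $d\sigma$ be the same weight times the Lebesgue measure in $\ell-1$ of the remaining coordinates; it vanishes unless $r_i=1$. For $u\in\R^{\ell+1}$ we write
\[
u(x)=\sum_i u_ix_i,\qquad \bar u=\sum_i r_iu_i .
\]
Algebraic operations on vectors are performed entrywise. Put $p=a(x)$, so that $\bar a=\alpha$, and define
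\begin{align*}
B(f)&=\int_{\partial\Delta}fp\,d\sigma+\sum_i r_i(r_i-1)\int_\Delta\frac{fp}{x_i}\,d\nu,\\
\cF_c(f)&=B(f)+\int_\Delta\big(2(1-\gen)-Ap\big)f\,d\nu .
\end{align*}
Here $A$ is the unique affine function for which $\cF_c$ vanishes on affine functions. This is half the weighted Donaldson--Futaki invariant of \cite{JY}. Fix an interior point $x_*$ of $\Delta$, and call $f$ \emph{normalized} if $f\ge f(x_*)=0$.

\begin{thm}[{\cite[Theorem A]{JY}, \cite[Corollary A]{Ju2}}]\label{JY}
Let $E$ be as in \eqref{split}, with $\ell\ge1$, and let $c>\mx$. Then $\Omega_c$ is extremal if and only if there is $\epsilon>0$ such that $\cF_c(f)\ge\epsilon\int_\Delta fp\,d\nu$ for all normalized convex functions $f$ which are continuous on $\Delta$ and smooth in its interior.
\end{thm}

Dilating about $x_*$ shows that it is enough to test functions which are smooth on the closed simplex. From now on $f$ is such a function, and is convex. We extend it to the positive orthant as a homogeneous function of degree one. Its Hessian $(f_{ij})$ is then positive semidefinite, and $\sum_jf_{ij}x_j=0$. Put
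\[
H=\sum_ix_if_{ii},\qquad [u,v]=\sum_{i,j}u_iv_j\,x_ix_jf_{ij},\qquad N(f)=\int_\Delta H\,d\nu .
\]
Thus $N(f)>0$ unless $f$ is affine, and $[u,v]$ is unchanged when a constant is added to all entries of $u$. Since $|f_{ij}|\le\sqrt{f_{ii}f_{jj}}$, the Cauchy--Schwarz inequality gives, on $\Delta$ and for any $z\in\R$,
\begin{equation}\label{CS}
[u,u]\le\Big(\sum_i(u_i-z)^2x_i\Big)H,\qquad [u,v]^2\le[u,u]\,[v,v].
\end{equation}
We also use the commuting vector fields $D_w=\sum_iw_ix_i\partial_i$.

\begin{lemma}\label{formula}
Let $k=2(\alpha+\gen-1)/(1+\theta)$. Then
\begin{equation}\label{key}
\cF_c(f)=\int_\Delta\big(pH+k\,[a,1/t]\big)\,d\nu .
\end{equation}
Moreover, for any vectors $u,v,w$ and any smooth function $\chi$ on $\Delta$, extended to be homogeneous of degree zero,
\begin{multline}\label{swap}
\int_\Delta\chi\Big(\big((m+1)w(x)-\bar w\big)[u,v]-\big((m+1)u(x)-\bar u\big)[w,v]\Big)d\nu\\
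=\int_\Delta\Big(\chi\big([u,vw]-[w,uv]\big)+(D_w\chi)[u,v]-(D_u\chi)[w,v]\Big)d\nu .
\end{multline}
\end{lemma}

\begin{proof}
Let $s=\sum x_i$. If $\phi$ is homogeneous of degree $n$, its integral over the orthant against $e^{-s}\prod x_i^{r_i-1}dx$ equals $\Gamma(m+n)\int_\Delta\phi\,d\nu$. Integration by parts in the orthant therefore gives
\begin{equation}\label{ibp}
\int_\Delta D_w\phi\,d\nu=\int_\Delta\big((m+n)w(x)-\bar w\big)\phi\,d\nu .
\end{equation}
Apply this to $\phi=\chi[u,v]$, which has degree one. The expression $D_w[u,v]-[uw,v]-[u,vw]$ is symmetric in $u,v,w$, so antisymmetrizing in $u$ and $w$ yields \eqref{swap}.

Next, $[u,v]=D_uD_vf-D_{uv}f$, and repeated use of \eqref{ibp} gives
\begin{multline*}
\int_\Delta[u,v]\,d\nu=\int_\Delta f\Big((m+1)(m+2)u(x)v(x)\\
-(m+1)\big(\bar v\,u(x)+\bar u\,v(x)+2(uv)(x)\big)+\bar u\bar v+\overline{uv}\Big)d\nu .
\end{multline*}
For $u=a$ and $v=1/t$ we have $\bar u\,v(x)+2(uv)(x)=1$ on $\Delta$, and $\bar u\bar v+\overline{uv}=m-\theta$. Hence, for some affine function $A_1$,
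\begin{equation}\label{bracket}
\int_\Delta[a,1/t]\,d\nu=\int_\Delta\big(A_1p-(1+\theta)\big)f\,d\nu .
\end{equation}
Finally,
\[
\partial_i^2\big(p\,x_i^{r_i}e^{-s}\big)=x_i^{r_i-1}e^{-s}\Big(p\Big(\frac{r_i(r_i-1)}{x_i}-2r_i+x_i\Big)+2a_i(r_i-x_i)\Big).
\]
Integrate $px_if_{ii}$ twice by parts in the orthant. A boundary term appears only when $r_i=1$, and summing over $i$ we get
\[
\int_\Delta pH\,d\nu=B(f)+\int_\Delta\big(2\alpha-m(m+1)p\big)f\,d\nu .
\]
As $2\alpha-k(1+\theta)=2(1-\gen)$, the right hand side of \eqref{key} has the form defining $\cF_c$, with some affine function in place of $A$. It vanishes on affine functions, so it equals $\cF_c$.
\end{proof}

Assume from now on that the slopes are not all equal. Then $\alpha>0$ even at $c=\mx$, and we use \eqref{key} to define $\cF_c$ there too. By \eqref{CS}, $\cF_c(f)$ and its first two derivatives in $c$ are bounded by a multiple of $N(f)$, locally uniformly in $c$. Hence
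\[
\Phi(c)=\inf\{\cF_c(f): f\text{ convex},\ N(f)=1\}
\]
is a continuous function on $[\mx,\infty)$.

\begin{lemma}\label{criterion}
For $c>\mx$, the class $\Omega_c$ is extremal if and only if $\Phi(c)>0$.
\end{lemma}

\begin{proof}
We may restrict to normalized $f$. By \eqref{key} and \eqref{bracket},
\[
a_-N(f)\le\cF_c(f)+C\int_\Delta fp\,d\nu
\]
with $C$ independent of $f$. If $\Omega_c$ is extremal, Theorem~\ref{JY} thus gives $\Phi(c)>0$.

For the converse it suffices to know that $N(f)\ge\epsilon\int_\Delta f\,d\nu$ for some $\epsilon>0$. Take a sum of stable bundles of degree zero and ranks $r_i$ over a curve of genus two, with $c=1$. Its functional is $N$, by \eqref{key}, and its classes are extremal, by Theorem~\ref{known}. So Theorem~\ref{JY} provides the required inequality.
\end{proof}

Put $h_i=\sqrt{a_i}$, $h_\pm=\sqrt{a_\pm}$ and $\delta=h_+-h_-$, so that
\[
\rho=\frac{2k\delta^2}{t_+t_-}.
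\]
Note that $k>0$ if $\gen\ge1$. The same is true if $\gen=0$ and $c>\mx$, since the slopes are then integers and so $\alpha>1$.

Let $\|u\|$ be the least $K\ge0$ such that $|u_i-u_j|\le K(h_i+h_j)$ for all $i,j$. The intervals with centres $u_i$ and radii $\|u\|h_i$ meet pairwise, so they have a common point $z$. Using this $z$ in \eqref{CS}, we find
\begin{equation}\label{norm}
\big|[u,v]\big|\le\|u\|\,\|v\|\,pH .
\end{equation}

\begin{lemma}\label{lower}
We have $\|a\|\le\delta$ and $\|1/t\|\le2\delta/(t_+t_-)$. Consequently, if $k>0$,
\[
\cF_c(f)\ge(1-\rho)\int_\Delta pH\,d\nu .
\]
Furthermore $\rho\le(\alpha+\gen-1)/\alpha$ in that case, with strict inequality for $c>\mx$.
\end{lemma}

\begin{proof}
The first bound is clear. If $a_i\ne a_+$, then $\alpha\ge a_i+a_+\ge2h_ih_+$. Therefore, for every $i$,
\[
h_+t_i-h_it_+=(h_+-h_i)(\alpha-2h_ih_+)\ge0 .
\]
Together with $h_-/t_i\ge h_-/t_+$, this gives $(h_i-h_-)/t_i\le\delta/t_+$. For $h_i\ge h_j$ it follows that
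\[
\frac1{t_j}-\frac1{t_i}=\frac{2(h_i-h_j)(h_i+h_j)}{t_it_j}\le\frac{2\delta}{t_+t_-}(h_i+h_j).
\]
The estimate for $\cF_c$ now follows from \eqref{key} and \eqref{norm}. Lastly, $\delta^2\le a_+$, $t_-\ge\alpha$ and $\theta\ge a_+/t_+$, so
\[
\frac{4\alpha\delta^2}{(1+\theta)t_+t_-}\le\frac{4a_+}{t_++a_+}=\frac{4a_+}{\alpha+3a_+}\le1 .
\]
The first inequality is strict when $a_->0$.
\end{proof}

Lemmas~\ref{criterion} and~\ref{lower} prove the first implication of (ii). They also show that $\rho<1$ for all $c>\mx$ when $\gen\le1$, which proves (i). It remains to treat higher genus, and we assume $\gen\ge1$ for the rest of the paper.

For necessary conditions we test functions of the form $f=\psi(w(x))$, with $\psi$ convex. Write $C_x(u,v)=(uv)(x)-u(x)v(x)$. On $\Delta$ we have $f_{ij}=\psi''\cdot(w_i-w(x))(w_j-w(x))$, whence
\begin{equation}\label{test}
H=\psi''\,C_x(w,w),\qquad[u,v]=\psi''\,C_x(u,w)\,C_x(v,w).
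\end{equation}

\begin{lemma}\label{upper}
If $\Phi(c)\ge0$, then $\rho\le4$, and $\rho\le1$ when the slopes take only two values. If $\Phi(c)>0$, these inequalities are strict.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices with $a_i=a_\pm$, for one choice of sign. Let $w$ be its indicator vector, $z=w(x)$, and $y_j=x_j/(1-z)$ for $j\notin I$. Under the probability measure proportional to $\nu$, the point $y$ is independent of $z$, and the mean of $y_j$ is proportional to $r_j$. Since $\psi''\ge0$ is arbitrary, \eqref{key} and \eqref{test} give, for all $z\in(0,1)$,
\[
za_\pm+(1-z)\,\mathbb E\,a(y)\ \ge\ k\,z(1-z)\,\mathbb E\Big[\big(a_\pm-a(y)\big)\big((1/t)(y)-1/t_\pm\big)\Big].
\]
Denote $\mathbb E\,a(y)$ by $b$ for the upper sign, and by $b'$ for the lower sign.

For the upper sign, $(1/t)(y)\ge1/(\alpha+2a(y))$. So the quantity in square brackets is at least $2(a_+-a(y))^2/\big(t_+(\alpha+2a(y))\big)$. For the lower sign it is at least $2(a(y)-a_-)^2/(t_+t_-)$, because every $t_j\le t_+$. Both bounds are convex in $a(y)$, so Jensen's inequality applies. Divide by $z(1-z)$ and use $\inf_z\big(X/(1-z)+Y/z\big)=(\sqrt X+\sqrt Y)^2$. The result is
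\begin{equation}\label{two}
2k\,(h_+-\sqrt b)^2\le t_+(\alpha+2b),\qquad 2k\,(\sqrt{b'}-h_-)^2\le t_+t_- .
\end{equation}
With two slopes $b'=a_+$, and the second inequality reads $\rho\le1$. In general, \eqref{two} gives
\begin{equation}\label{sum}
\sqrt\rho\,\Big((h_+-\sqrt b)\sqrt{\frac{t_-}{\alpha+2b}}+\sqrt{b'}-h_-\Big)\le2\delta .
\end{equation}
Now $a_-\le b\le(\alpha-a_+)/(m-1)$ and $(\alpha-a_-)/(m-1)\le b'\le a_+$. Hence $b'-b\ge(a_+-b)/(m-1)$, and
\[
\sqrt{b'}-\sqrt b\ge\frac{h_+-\sqrt b}{m-1},\qquad\sqrt{\frac{t_-}{\alpha+2b}}\ge1-\frac b\alpha\ge1-\frac1{m-1}.
\]
So the factor multiplying $\sqrt\rho$ in \eqref{sum} is at least $\delta$, and $\rho\le4$.

If $\Phi(c)>0$, then \eqref{key} stays nonnegative when $k$ is replaced by a slightly larger number. The same argument then gives the strict inequalities.
\end{proof}

This proves the remaining implications in (ii). The bound $\rho\le4$ is also what allows us to control the dependence on $c$.

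\begin{lemma}\label{monotone}
If $c\ge\mx$ and $\rho(c)\le4$, there is a real number $\gamma$ such that
\[
\partial_c\cF_c(f)+\gamma\,\cF_c(f)\ge N(f)\qquad\text{for all convex }f .
\]
\end{lemma}

\begin{proof}
A prime denotes $\partial_c$. We have $p'=1$, $\alpha'=m$ and $t_i'=m+2$, while $[a,\cdot\,]$ is independent of $c$. Put
\[
q=1-\frac{t_-}{t_+},\qquad v=\frac{t_-}q\Big(\frac1{t_-}-\frac1t\Big),\qquad\gamma=\frac{2(m+2)}{t_-}\Big(1-\frac q3\Big)-\frac{k'}k .
\]
Since $t_+\le3\alpha\le3t_-$, we have $0<q\le2/3$. Differentiating \eqref{key} and completing the square gives
\begin{equation}\label{derivative}
\cF_c'(f)+\gamma\cF_c(f)=N(f)+\int_\Delta\Big(\gamma\,pH-(m+2)\frac{kq^2}{t_-^2}\big[a,(v-\tfrac13)^2\big]\Big)d\nu .
\end{equation}
We will show that the integrand is nonnegative.

We first claim that
\begin{equation}\label{square}
\big\|(v-\tfrac13)^2\big\|\le\frac{\sqrt2}{3(h_++h_-)} .
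\end{equation}
Let $a_i\ge a_j$, so that $0\le v_j\le v_i\le1$, and put $y=(h_i+h_-)/(h_++h_-)$. Lemma~\ref{lower} gives $\|v\|\le1/(h_++h_-)$, and hence $v_i\le y$. Also
\[
v_i=\frac{t_+}{t_i}\cdot\frac{a_i-a_-}{a_+-a_-}\le3y\,\frac{h_i-h_-}{h_+-h_-}\le3y^2 .
\]
If $v_i\le2/3$, the oscillation of the function $(\,\cdot-\frac13)^2$ on $[0,v_i]$ is at most
\[
\min\big(\tfrac19,\tfrac23v_i\big)\le\sqrt{2v_i/27}\le\tfrac{\sqrt2}3\,y .
\]
If $v_i\ge2/3$, it equals $(v_i-\frac13)^2\le\frac49v_i\le\frac{\sqrt2}3y$. As $h_-\le h_j$, this proves \eqref{square}.

Since $q/t_-=2\delta(h_++h_-)/(t_+t_-)$, it follows from \eqref{norm} and \eqref{square} that
\begin{equation}\label{error}
\frac{kq^2}{t_-^2}\Big|\big[a,(v-\tfrac13)^2\big]\Big|\le\frac{\sqrt2}3\,\frac{\rho q}{t_-}\,pH .
\end{equation}

Next we bound $\gamma$ from below. We have $\theta'=\sum_ir_i(\alpha-ma_i)/t_i^2$. This is nonnegative by Chebyshev's sum inequality, because $\sum_ir_i(\alpha-ma_i)=0$ and $t_i$ increases with $a_i$. Put $R=\max(1,\rho)\in[1,4]$. By Lemma~\ref{lower} and $\gen\ge1$, we have $\alpha+\gen-1\ge R\alpha$. Moreover $t_-\le(m+2)\alpha/m$. Therefore
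\[
\frac{k'}k\le\frac m{\alpha+\gen-1}\le\frac{m+2}{R\,t_-},\qquad\gamma\ge\frac{m+2}{t_-}\Big(2-\frac{2q}3-\frac1R\Big).
\]
In view of \eqref{error} and $q\le2/3$, the integrand in \eqref{derivative} is nonnegative provided that
\[
\frac{2\sqrt2}9R+\frac1R\le\frac{14}9 .
\]
This holds at $R=1$ and at $R=4$, and hence on $[1,4]$ by convexity.
\end{proof}

We can now construct $c_0$. Suppose that $\Phi(c)=0$. By Lemma~\ref{upper}, Lemma~\ref{monotone} applies at $c$. For $N(f)=1$ and small $s>0$, Taylor's formula gives
\begin{align*}
\cF_{c+s}(f)&\ge(1-\gamma s)\cF_c(f)+s-Cs^2,\\
\cF_{c-s}(f)&\le(1+\gamma s)\cF_c(f)-s+Cs^2\qquad(\text{if }c>\mx),
\end{align*}
with $C$ independent of $f$. Taking infima, we see that $\Phi$ is positive immediately to the right of each of its zeros, and negative immediately to the left. So $\Phi$ has at most one zero in $[\mx,\infty)$. It is positive for large $c$, by Lemma~\ref{lower}, because $\rho(c)\to0$. Let $c_0$ be the zero if there is one, and $c_0=\mx$ otherwise. Then
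\begin{equation}\label{sign}
\Phi>0\ \text{ on }(c_0,\infty),\qquad\Phi<0\ \text{ on }[\mx,c_0),
\end{equation}
and $c_0=\mx$ if and only if $\Phi(\mx)\ge0$. By Lemma~\ref{criterion}, $\Omega_c$ is extremal exactly when $c>c_0$.

It remains to show that the constant $4$ is optimal. Let $E$ be a sum of $m$ line bundles, with $\mu_1=-1$, $\mu_2=1$ and all other degrees zero. Let $\varepsilon_i$ be the standard basis vectors, and put $u=\varepsilon_1-\varepsilon_2$ and $w=\varepsilon_1+\varepsilon_2$. We claim that
\begin{equation}\label{quarter}
\int_\Delta[u,u]\,d\nu\le\Big(\frac14+\frac Cm\Big)N(f)
\end{equation}
with an absolute constant $C$.

By \eqref{CS}, $[u,u]\le w(x)H$ and $[w,w]\le H/4$. Let $\eta$ be a fixed smooth function of $w(x)$, with values in $[0,1]$, equal to $0$ for $w(x)\le1/8$ and to $1$ for $w(x)\ge1/4$. Then $(1-\eta)[u,u]\le(1-\eta)H/4$. Apply \eqref{swap} first with $\chi=\eta/w(x)$ and $v=u$, and then with $\chi=\eta\,u(x)/w(x)^2$ and $v=w$. Here $\bar u=0$ and $\bar w=2$. By \eqref{CS}, every term without the factor $m+1$ is bounded by an absolute multiple of $H$. So, up to errors bounded by an absolute multiple of $N(f)/m$, the three integrals
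\[
\int_\Delta\eta\,[u,u]\,d\nu,\qquad\int_\Delta\eta\,\frac{u(x)}{w(x)}[u,w]\,d\nu,\qquad\int_\Delta\eta\,\frac{u(x)^2}{w(x)^2}[w,w]\,d\nu
\]
agree. The last is at most $\frac14\int_\Delta\eta H\,d\nu$, and \eqref{quarter} follows.

Given $0<\rho_*<4$, fix $m$ with $\rho_*(\frac14+\frac Cm)<1$. Let $c\to\infty$, and choose the genus, depending on $c$, so that $\rho(c)\to\rho_*$. This is possible because $\rho$ is linear in $\alpha+\gen-1$, with coefficient $O(c^{-3})$. We have $a=c+u$, $t=(m+2)c+2u$ and $\delta^2\sim1/c$, so \eqref{key} gives
\[
c^{-1}\cF_c(f)=N(f)-\rho_*\int_\Delta[u,u]\,d\nu+o(1)N(f),
\]
uniformly in $f$. By \eqref{quarter}, $\Phi(c)>0$ for large $c$. This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{dream}}

For $\gen=0$ the inequality \eqref{dreamineq} holds and all classes are extremal, so we continue to assume $\gen\ge1$. Take $c=\mx$, so that $a_i=d_i$. By the previous section, all classes are extremal if and only if $\cF_c\ge0$ on convex functions. The inequality \eqref{dreamineq} can be written as
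\begin{equation}\label{dreamk}
k(1+\theta)\le\bar h^2+\alpha .
\end{equation}
Put $e=(2k/\alpha)\,a/t$. Since $1/t=1/\alpha-2a/(\alpha t)$, we have $k[a,1/t]=-[a,e]$.

Suppose first that $\cF_c\ge0$. We test $f=\psi(h(x))$, with $\psi''$ concentrated at a small value $\epsilon>0$. On the slice $h(x)=\epsilon$, write $x_j=\epsilon y_j/h_j$ for the indices with $a_j>0$. As $\epsilon\to0$, the conditional law of $y$ tends to the probability measure proportional to $\prod y_j^{r_j-1}$ on the simplex $\sum y_j=1$. For this measure, the mean of $u(y)v(y)$ is a fixed positive multiple of $\bar u\bar v+\overline{uv}$, whenever $u$ and $v$ vanish at the other indices. On the slice $p=\epsilon h(y)$, and up to $O(\epsilon^2)$,
\[
C_x(h,h)=\epsilon h(y),\qquad C_x(a,h)=\epsilon a(y),\qquad C_x(e,h)=\epsilon e(y).
\]
So \eqref{key} and \eqref{test} give, in the limit,
\[
\bar h^2+\alpha\ge\alpha\bar e+\overline{ae}=\frac{2k}\alpha\sum_ir_i\frac{a_i(\alpha+a_i)}{t_i}=k(1+\theta),
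\]
which is \eqref{dreamk}.

Conversely, assume \eqref{dreamk}. Suppose there are just two slopes, and let $r$ be the total rank of the summands of smaller slope. Then $\alpha=ra_+$ and $1+\theta=2(r+1)/(r+2)$, so that
\[
\rho=\frac{k(1+\theta)}{r(r+1)a_+}=\frac{k(1+\theta)}{\bar h^2+\alpha}\le1,
\]
and Lemma~\ref{lower} applies.

The remaining case is that of three line bundles of distinct degrees. The integral \eqref{key} is affine in $k$ and nonnegative for $k=0$. We may therefore treat $k$ as a real parameter and assume equality in \eqref{dreamk}. After rescaling $a$ and $k$ by the same factor, we may also assume that $h=(0,\lambda,1)$ with $0<\lambda<1$. With $D=(1+\lambda^2)(1+4\lambda^2+\lambda^4)$, one finds $e_0=0$ and
\[
e_1=\frac{\lambda^2(3+\lambda^2)(1+\lambda+\lambda^2)}D,\qquad e_2=\frac{(1+3\lambda^2)(1+\lambda+\lambda^2)}D .
\]
Put $\beta_1=\lambda^2(1-e_1)$ and $\beta_2=e_2-1$. Explicitly,
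\[
\beta_1=\frac{\lambda^2(1-\lambda)(1+\lambda+3\lambda^2+\lambda^4)}D,\qquad
\beta_2=\frac{\lambda(1-\lambda)(1+3\lambda^2+\lambda^3+\lambda^4)}D,
\]
so $0\le\beta_1\le\lambda^2$ and $0\le\beta_2\le\lambda(1-\lambda)$.

Abbreviate $[\varepsilon_i,\varepsilon_j]$ to $[ij]$. The identity $(1+2\lambda^2)e_1+(2+\lambda^2)e_2=2(1+\lambda+\lambda^2)$ gives
\[
[h,h]-[a,e]=\beta_1\big([11]-2[12]\big)-\beta_2\big([22]-2[12]\big).
\]
By \eqref{swap} with $\chi=1$, $u=v=\varepsilon_1$ and $w=\varepsilon_2$, the function $[11]-2[12]$ has the same integral as $4(x_2[11]-x_1[12])$. The same holds with the indices exchanged. Thus
\[
\cF_c(f)=\int_\Delta\big(pH-[h,h]+Q\big)\,d\nu,
\]
where
\[
Q=4\beta_1\big(x_2[11]-x_1[12]\big)-4\beta_2\big(x_1[22]-x_2[12]\big).
\]
Taking $z=h(x)$ in \eqref{CS} gives $pH-[h,h]\ge h(x)^2H$. So it suffices to prove that $Q\ge-h(x)^2H$ pointwise, and by linearity we may assume $f_{ij}=\xi_i\xi_j$. With $X=\sqrt{x_1}\,\xi_1$ and $Y=\sqrt{x_2}\,\xi_2$, we then have $H\ge X^2+Y^2$ and
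\[
Q=4\sqrt{x_1x_2}\,\big(\sqrt{x_2}\,X-\sqrt{x_1}\,Y\big)\big(\beta_1\sqrt{x_1}\,X+\beta_2\sqrt{x_2}\,Y\big).
\]
A product of two linear forms $l,l'$ on a Euclidean plane has least eigenvalue $\frac12(\langle l,l'\rangle-|l||l'|)$. Hence $Q\ge-S\,(X^2+Y^2)$, where
\[
S=2(\beta_2-\beta_1)x_1x_2+2\sqrt{x_1x_2(x_1+x_2)(\beta_1^2x_1+\beta_2^2x_2)} .
\]
By the inequality of arithmetic and geometric means, and the bounds on $\beta_1,\beta_2$,
\begin{align*}
S&\le2\beta_2x_1x_2+\lambda x_2(x_1+x_2)+\lambda^{-1}x_1(\beta_1^2x_1+\beta_2^2x_2)\\
&\le\lambda(2-\lambda)^2x_1x_2+\lambda(\lambda^2x_1^2+x_2^2).
\end{align*}
Since $h(x)=\lambda x_1+x_2$ and $\lambda^2x_1^2+x_2^2\ge2\lambda x_1x_2$, we conclude that
\[
h(x)^2-S\ge\lambda\big(4-2\lambda-(2-\lambda)^2\big)x_1x_2=\lambda^2(2-\lambda)x_1x_2\ge0 .
\]
Theorem~\ref{dream} follows.

\section{Proof of Corollary~\ref{corytd}}

An extremal polarization is relatively K-polystable, by Stoppa and Sz\'ekelyhidi~\cite{SS}. In view of Theorems~\ref{known} and~\ref{main}, only the last assertion of the corollary needs proof. So let $c<c_0$ be rational. Then $\gen\ge2$, and the $\ell$-torus $T$ acting by scalars on the $E_i$ is a maximal torus of automorphisms.

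By \eqref{sign}, $\cF_c(f)<0$ for some convex $f$. As $\cF_c$ is continuous in the uniform norm, we may replace $f$ by a maximum of finitely many linear functions with rational coefficients. After scaling, the coefficients are integers.

We attach a test configuration to $f$ as in \cite{Do}. The computation of its invariant is also carried out in \cite{JY}, and we recall it briefly. Consider the powers of the polarization with first Chern class $n\Omega_c/2\pi$, for $n$ sufficiently divisible. Their sections split into $T$-weight spaces, indexed by $\mathbf n\in{\mathbb Z}_{\ge0}^{\ell+1}$ with $\sum n_i=n$. Each weight space consists of the sections over $\Sigma$ of $\bigotimes_iS^{n_i}E_i^*$, twisted by a line bundle of degree $nc$. This bundle is semistable of slope $\sum a_in_i\ge na_-$. For large $n$, the Riemann--Roch formula therefore gives the dimension of the weight space as
\[
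d(\mathbf n)=\Big(\sum_ia_in_i+1-\gen\Big)\prod_i\binom{n_i+r_i-1}{r_i-1}.
\]
Giving this space the weight $-nf(\mathbf n/n)$ defines a multiplicative filtration of the section ring. Its Rees algebra is finitely generated and normal, because $f$ is convex and rational piecewise linear. We thus obtain a normal $T$-equivariant test configuration. By the Euler--Maclaurin formula, and up to a positive factor depending only on the $r_i$, the sum $\sum_{\mathbf n}f(\mathbf n/n)\,d(\mathbf n)$ equals
\[
n^m\int_\Delta fp\,d\nu+\frac{n^{m-1}}2\Big(B(f)+2(1-\gen)\int_\Delta f\,d\nu\Big)+O(n^{m-2}).
\]
The Donaldson--Futaki invariant relative to $T$ is a positive multiple of the second coefficient, evaluated on the component of $f$ orthogonal to the affine functions in $L^2(p\,d\nu)$. It is therefore a positive multiple of $\cF_c(f)$, and so is negative.

\section{Concluding remarks}

(1) We have not found a closed formula for $c_0$ when $\gen\ge2$ and there are three or more slopes. Whenever $c_0>\mx$, Lemmas~\ref{lower} and~\ref{upper} give $1\le\rho(c_0)\le4$. For fixed ranks and slopes and $\gen\to\infty$, it follows from \eqref{rho} that
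\[
\frac18-o(1)\le\frac{(m+1)(m+2)\,c_0^3}{\gen\,(\max_i\mu_i-\min_i\mu_i)^2}\le\frac12+o(1).
\]

(2) The converse in Theorem~\ref{dream} fails in rank $4$. For line bundles of degrees $0,-1,-1,-n$, the inequality \eqref{dreamineq} reads $\gen-1\le2\sqrt n+1$. But if all classes are extremal, the first inequality in \eqref{two}, taken at $c=0$ with $b=2/3$, forces $\gen-1\le2\sqrt{2n/3}+O(1)$ as $n\to\infty$.

(3) Conjecture~\ref{ytd} remains undecided on the ray of $\Omega_{c_0}$, when $c_0$ is rational and greater than $\mx$. This class is not extremal, and $\cF_{c_0}$ is nonnegative on convex functions. We do not know whether $\cF_{c_0}$ must vanish on some rational piecewise linear convex function which is not affine. The examples of \cite{ACGT08,Liu} suggest caution on this point.

\begin{thebibliography}{99}

\bibitem{ACGT08} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W. T\o nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, III. Extremal metrics and stability}, Invent. Math. \textbf{173} (2008), 547--601.

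\bibitem{ACGT08b} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W. T\o nnesen-Friedman, \emph{Extremal K\"ahler metrics on ruled manifolds and stability}, Ast\'erisque \textbf{322} (2008), 93--150.

\bibitem{ACGT11} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W. T\o nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. \textbf{227} (2011), 2385--2424.

\bibitem{AK} V. Apostolov and J. Keller, \emph{Relative K-polystability of projective bundles over a curve}, Trans. Amer. Math. Soc. \textbf{372} (2019), 233--266.

\bibitem{AT} V. Apostolov and C. W. T\o nnesen-Friedman, \emph{A remark on K\"ahler metrics of constant scalar curvature on ruled complex surfaces}, Bull. London Math. Soc. \textbf{38} (2006), 494--500.

\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982, 259--290.

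\bibitem{Do} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{Ju1} S. Jubert, \emph{A Yau--Tian--Donaldson correspondence on a class of toric fibrations}, Ann. Inst. Fourier \textbf{73} (2023), 2567--2604.

\bibitem{Ju2} S. Jubert, \emph{New extremal K\"ahler metrics on projective bundles}, arXiv:2609.01094.

\bibitem{JY} S. Jubert and C. Yin, \emph{On the effective Yau--Tian--Donaldson conjecture for projective bundles}, arXiv:2602.13133.

\bibitem{LS} C. LeBrun and S. R. Simanca, \emph{On the K\"ahler classes of extremal metrics}, Geometry and Global Analysis (Sendai, 1993), Tohoku Univ., 1993, 255--271.

\bibitem{Leg} E. Legendre, \emph{A note on extremal toric almost K\"ahler metrics}, Moduli of K-stable Varieties, Springer INdAM Ser. \textbf{31}, 2019.

\bibitem{Liu} J. Liu, \emph{Disproof of the Yau--Tian--Donaldson conjecture}, arXiv:2608.19301.

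\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965), 540--567.

\bibitem{RT} J. Ross and R. P. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. \textbf{72} (2006), 429--466.

\bibitem{SS} J. Stoppa and G. Sz\'ekelyhidi, \emph{Relative K-stability of extremal metrics}, J. Eur. Math. Soc. \textbf{13} (2011), 899--909.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Extremal metrics and K-stability}, Bull. London Math. Soc. \textbf{39} (2007), 76--84.

\bibitem{TF} C. W. T\o nnesen-Friedman, \emph{Extremal K\"ahler metrics on minimal ruled surfaces}, J. Reine Angew. Math. \textbf{502} (1998), 175--197.

\bibitem{Tr} A. Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.

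\end{thebibliography}
\end{document}
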